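\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\Hor}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The area cost of topology change\\ and the second law with a Gauss-Bonnet term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We prove that in four dimensions the change in the Euler characteristic of a
horizon is bounded by the growth of its area.  No smoothness, symmetry or
genericity of the horizon is assumed.  It follows that the Gauss-Bonnet
entropy obeys the second law between equilibrium states whenever
$|\alpha|\leq cL^{2}$, where $\alpha$ is the Gauss-Bonnet parameter, $L$ is
the length scale of the metric near the sharp creases of the horizon, and $c$
is a universal constant.  The same entropy, averaged over a short time, never
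decreases during any collapse or merger.  The averaging time is of order
$(\alpha^{2}/L)^{1/3}$ for $\alpha>0$ and $|\alpha|^{1/2}$ for $\alpha<0$, and
exact solutions show that both orders are optimal.

\end{abstract}

\hspace{0.35cm}{\small \textbf{PACS}: 04.70.Bw, 04.70.Dy}

\bigskip

Hawking's area theorem \cite{hawking} is the classical basis for assigning the
entropy $A/4G$ to a black hole of surface area $A$ \cite{bekenstein}.  It
holds arbitrarily far from equilibrium, and in particular during collapse and
mergers, when the horizon is not smooth and its topology changes.  Much less
is known when the action contains higher-curvature terms.  There is then a
modified entropy that satisfies the first law \cite{wald,jacmye}, and second
laws have been obtained in perturbation theory and in effective field theory
\cite{wall,hkr,davrea}.  These second laws assume a smooth horizon, and so
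they exclude topology change.

The difficulty appears in its simplest form for the Gauss-Bonnet (GB) term in
four dimensions,
\begin{equation}
S=\frac{1}{16\pi G}\int_{\mathcal{M}}d^{4}x\sqrt{-g}
\left[R-2\Lambda+\alpha(R^{2}-4R_{ab}R^{ab}+R_{abcd}R^{abcd})\right] .
\end{equation}
The field equations are those of Einstein, but the entropy is
\begin{equation}
\mathcal{S}=\frac{1}{4G}\left(A+8\pi\alpha\chi\right) ,
\label{entropy}
\end{equation}
with $\chi$ the Euler characteristic of the cross section of the horizon.
Jacobson and Myers \cite{jacmye} noticed that this can decrease in a merger.
Liko \cite{liko} derived (\ref{entropy}) for non-rotating isolated horizons,
and found the value of $\alpha$ above which the merging of two Schwarzschild
black holes lowers it.  That value depends on the energy radiated, and the
area theorem alone does not keep it away from zero.

Sarkar and Wall \cite{sarwal} stressed that (\ref{entropy}) can drop
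instantaneously for every $\alpha\neq0$, because $\chi$ jumps while $A$ is
continuous.  Chatterjee and Parikh \cite{chapar} argued from examples that
there is no net decrease within the domain of the effective theory, and
pointed out that their argument is not a proof.  Gadioux and Reall
\cite{gadrea} removed the jumps in generic mergers by integrating the GB
density over the smooth part of the cross section only, but did not establish
that the resulting entropy increases.  The second law has also been imposed to
bound $\alpha$ from observations \cite{cgs}, and the thermodynamic role of the
term remains under discussion \cite{liskub}.  The closest rigorous result that
we know is due to Minguzzi \cite{minguzzi}, following Chru\'sciel, Delay,
Galloway and Howard \cite{cdgh}: the area increases strictly when the topology
changes.  To compete with the second term in (\ref{entropy}) one needs to know
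by how much.

We will show that if the metric is controlled on a length scale $L$, and a bar
denotes an average over a time $\tau\leq L$, then
\begin{equation}
-\frac{C_{0}}{\tau^{3/2}L^{1/2}}\,\frac{d\bar{A}}{dt}
\;\leq\;\frac{d\bar{\chi}}{dt}\;\leq\;
\frac{C_{0}}{\tau^{2}}\,\frac{d\bar{A}}{dt} \, ,
\label{main}
\end{equation}
with $C_{0}$ a universal constant.  Both powers of $\tau$ are optimal.  This
gives a second law for (\ref{entropy}) that involves no expansion in $\alpha$
and holds through any number of topological transitions.  The idea is that
$\chi$ can change only near points where generators enter the horizon in
widely different directions.  A ball of radius $r$ about such a point produces
an area of at least $cr^{2}$, whereas its contribution to the change of $\chi$
is bounded once we average over a time of order $r$.

We begin with the assumptions.  Let $\mathcal{M}$ be a smooth oriented
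four-dimensional spacetime with a smooth time function $t$ whose gradient is
timelike, and let $M_{t}$ be the level sets of $t$.  Let $\Hor$ be a future
horizon in the sense of \cite{cdgh}.  That is, $\Hor$ is a closed achronal
topological hypersurface, and from each of its points there issues a
future-inextendible null geodesic contained in $\Hor$, called a generator.
Event horizons are of this type.  We write $\mathscr{S}_{t}=\Hor\cap M_{t}$,
and $A(t)$ for its area (two-dimensional Hausdorff measure).  A point of
$\Hor$ will be called \emph{sharp} if two generators leave it at an angle of
at least $\pi/2$, as seen by the observer who moves normally to the slices.
We require that:
\begin{itemize}
\item[(a)] the generators are future complete, and their tangents $\ell$
satisfy $R_{ab}\ell^{a}\ell^{b}\geq0$;
\item[(b)] the part of $\Hor$ on which $t_{1}\leq t\leq t_{2}$ is compact for
all real $t_{1},t_{2}$;
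\item[(c)] there is a length $L$ such that every sharp point $p$ is the centre
of a chart $|t-t(p)|<L$, $|x|<L$ in which
\begin{equation}
ds^{2}=-N^{2}dt^{2}+h_{ij}dx^{i}dx^{j} \, ,
\label{metric}
\end{equation}
with $h_{ij}(p)=\delta_{ij}$, $1/2\leq N(p)\leq2$, and with the first and
second derivatives of $N$ and $h_{ij}$ bounded by $L^{-1}$ and $L^{-2}$
respectively.
\end{itemize}
Condition (a) is a standard hypothesis of the area theorem, and its second
part is the null energy condition.  Under (a) and (b) the function $A(t)$ is
well defined and non-decreasing (\cite{cdgh}, Proposition 4.17 and Theorem
6.1).  Condition (c) defines $L$.  It restricts the metric and the slicing
near the sharp points, and does not restrict the shape of the horizon.  Thus
$|\alpha|\ll L^{2}$ expresses the usual requirement that the metric vary
slowly on the length scale of the higher-curvature term.

Until the result is stated we set $L=1$.  The letters $C$ and $c$ denote
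positive numerical constants that may change from line to line, and ``small''
means smaller than a numerical constant.  Dots and single bars refer to the
Euclidean metric of a chart.

Let us first recall the local structure of a horizon
\cite{cdgh,minguzzi,galloway}, keeping track of the constants.  Coordinates of
the form (\ref{metric}) exist near every point, and in them $\Hor$ is a
Lipschitz graph $t=u(x)$.  Two such systems differ by a $t$-independent change
of $x$.  The $x^{i}$ therefore make $\Hor$ a smooth oriented three-manifold,
on which $u=t|_{\Hor}$ is a proper, locally Lipschitz function.  We normalize
the tangent of a generator so that
\begin{equation}
\ell_{a}dx^{a}=-dt+\xi_{i}dx^{i} \, ,\qquad
\|\xi\|\equiv N(h^{ij}\xi_{i}\xi_{j})^{1/2}=1 \, .
\label{generator}
\end{equation}
The charts of condition (c) will be called standard.  In a standard chart the
graph is defined for $|x|<r_{0}$, where $r_{0}$ is a numerical constant, which
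we take so small that $N$ and $h_{ij}$ are within one per cent of their
central values near the graph.  Then $|\xi|/3\leq\|\xi\|\leq3|\xi|$ for every
covector, and $u$ has Lipschitz constant at most $3$.  Numerical bounds below
refer to standard charts.  In other charts the constants depend on the chart,
and we use only the qualitative statements.

Take a generator issuing from $(u(x),x)$, and the point on it at affine
distance $s>0$.  An achronal null ray has no conjugate points, so near
$(u(x),x)$ the past light cone of that point is a smooth graph $t=v_{s}$.  By
achronality $v_{s}\leq u$, with equality at $x$, where the gradient of $v_{s}$
is $\xi$.  The Raychaudhuri equation and (a) show that the expansion of this
cone at $x$ obeys
\begin{equation}
\theta_{s}\geq-2/s \, ,
\label{ray}
\end{equation}
since otherwise the cone would focus before reaching its vertex.  For a fixed
small $s$ the Jacobi equation and (c) bound the null second fundamental form
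of the cone, which differs from the Hessian of $v_{s}$ by Christoffel symbols.
So $u$ has a lower support function with bounded Hessian at every point, and
$u+K|x|^{2}/2$ is convex for a numerical constant $K\geq1$.

Let $\partial u(x)$ be the subdifferential of $u$.  It is compact and convex,
it depends upper semicontinuously on $x$, and it is the convex hull of the
covectors (\ref{generator}) of the generators at $x$ \cite{minguzzi}.  For
$\xi\in\partial u(x)$ and $\xi'\in\partial u(x')$ we have
\begin{align}
u(x')&\geq u(x)+\xi\cdot(x'-x)-\tfrac{1}{2}K|x'-x|^{2} \, ,
\label{support}\\
(\xi'-\xi)\cdot(x'-x)&\geq-K|x'-x|^{2} \, .
\label{monotone}
\end{align}
Define the slope $\sigma(x)=\min\{|\xi|:\xi\in\partial u(x)\}$.  A point is
\emph{critical} if $\sigma=0$, and a time $t$ is \emph{regular} if
$\mathscr{S}_{t}$ contains no critical point.  The regular times form an open
set.

By Carath\'eodory's theorem each $\xi\in\partial u(x)$ is a convex combination
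$\sum_{j=1}^{4}c_{j}\xi^{(j)}$ of generator covectors, with $c_{1}\geq1/4$.
This has two consequences.  First, if the point is not sharp then
$\|\xi\|^{2}\geq\sum c_{j}^{2}\geq1/4$.  Hence \emph{every point at which some
$\xi\in\partial u$ has $\|\xi\|<1/2$ is sharp}.  Second,
$\xi+s(\xi^{(1)}-\xi)$ is still a convex combination for $|s|\leq1/4$, and
$|\xi^{(1)}|\geq1/3$.  Hence if $|\xi|\leq1/6$ there is a unit vector $a$ such
that
\begin{equation}
\xi+sa\in\partial u(x)\qquad\mbox{for}\quad|s|\leq1/24 \, .
\label{segment}
\end{equation}

We next locate the growth of area.  As in \cite{minguzzi}, this is done with
the divergence theorem.  Consider the vector density on $\Hor$, and its
distributional divergence,
\begin{equation}
J^{i}=N\sqrt{h}\,h^{ij}\partial_{j}u \, ,\qquad \mu=\partial_{i}J^{i} \, ,
\end{equation}
where the metric is evaluated at $(u(x),x)$.  On a smooth null graph, $J$ is
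tangent to the generators and its dual two-form is the area form
$\boldsymbol{\tilde{\epsilon}}$ of the cross sections.  The identity
$\pounds_{\ell}\boldsymbol{\tilde{\epsilon}}=\theta\boldsymbol{\tilde{\epsilon}}$
then reads $\partial_{i}J^{i}=N\sqrt{h}\,\theta$.

In general the Hessian of $u$ is a matrix of measures.  Its singular part is
non-negative, and the density of its absolutely continuous part is the
pointwise second derivative, which exists almost everywhere by Alexandrov's
theorem \cite{evagar}.  The coefficients $N\sqrt{h}\,h^{ij}$ are Lipschitz and
positive definite, so $\mu$ is a measure with non-negative singular part.  At
a point of twice differentiability, $u$ and $v_{s}$ have the same value and
gradient, and the Hessian of $u$ is at least that of $v_{s}$.  The density of
$\mu$ is therefore at least $N\sqrt{h}\,\theta_{s}$ almost everywhere.
Letting $s\to\infty$ in (\ref{ray}) gives $\mu\geq0$.  Since
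$J^{i}\partial_{i}u=\sqrt{h}\,(h^{ij}\partial_{i}u\partial_{j}u)^{1/2}$, the
coarea formula gives
\begin{equation}
\int_{\Hor}\phi(u)\,d\mu=-\int\phi'(t)A(t)\,dt=\int\phi\,dA
\label{coarea}
\end{equation}
for every $C^{1}$ function $\phi$ of compact support.  Thus $\mu$ measures the
production of area, both by expansion and by the entry of new generators.  The
equality of the outer members of (\ref{coarea}) extends to all non-negative
Borel functions $\phi$.

Suppose that the centre $p$ of a standard chart has $\sigma\leq1/6$, and let
$B_{r}$ be the ball $|x|<r$.  Applying (\ref{monotone}) to the two ends of the
segment (\ref{segment}) at $p$, we find for almost every $x$ that
\[
x^{i}\partial_{i}u\geq\xi\cdot x+\tfrac{1}{24}|a\cdot x|-K|x|^{2} \, .
\]
On $B_{r}$ we have $J^{i}=N(p)\partial_{i}u+O(r)$.  The term $\xi\cdot x$
integrates to zero, and $\int_{B_{r}}|a\cdot x|\,d^{3}x=\pi r^{4}/2$.
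Therefore, for small $r$,
\begin{equation}
\mu(B_{r})\geq\int_{B_{r}}\Big(1-\frac{|x|^{2}}{r^{2}}\Big)d\mu
=\frac{2}{r^{2}}\int_{B_{r}}x\cdot J\,d^{3}x
\geq\frac{\pi}{48}r^{2}-Cr^{3}\geq cr^{2} \, .
\label{cost}
\end{equation}

It remains to bound the effect of such a ball on $\chi$.  One cannot count
transitions, since arbitrarily many may occur in a single ball.  We use
instead the following covering property, in which $r$ is small and
$\eps=\sqrt{r}$.

\emph{In a standard chart, the values of $u$ at the critical points in $B_{r}$
form a set of measure zero.  Moreover, the set
$\{x\in B_{r}:0<\sigma(x)\leq3\eps\}$ is covered by countably many pieces
$Q\subset B_{r}$ with the following properties.  Each $Q$ lies in a closed
ball of radius $\rho_{Q}\leq r$ centred in $B_{r}$, the slope exceeds
$\rho_{Q}/2$ on $Q$, and the smallest closed intervals $I_{Q}$ containing
$u(Q)$ satisfy}
\begin{equation}
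\sum_{Q}|I_{Q}|\leq Cr\eps \, .
\label{packing}
\end{equation}

To prove this, consider first the points with $\sigma>r$.  We use the pieces
$\{x\in B_{r}:2^{j}r<\sigma\leq2^{j+1}r\}$ for integers $j\geq0$ with
$2^{j}r<3\eps$, and put $\rho_{Q}=r$.  By (\ref{support}),
$|I_{Q}|\leq C2^{j}r^{2}$, and these lengths sum to at most $Cr\eps$.

The remaining set $Z=\{x\in B_{r}:\sigma\leq r\}$ is effectively
two-dimensional.  For each $x\in Z$ let $\xi$ be the shortest element of
$\partial u(x)$, and choose $a$ as in (\ref{segment}).  Then $Z$ is the union
of the three sets $Z_{j}$ on which $|a_{j}|\geq1/2$, and it is enough to treat
$Z_{3}$.  Write $x=(y,z)$ with $y\in\mathbb{R}^{2}$, and let $\Delta$ denote
the difference between two points of $Z_{3}$.  Using both ends of the segment
at the first point in (\ref{monotone}) gives
\[
\tfrac{1}{24}|a\cdot\Delta x|\leq\Delta\xi\cdot\Delta x+K|\Delta x|^{2}
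\leq4Kr|\Delta x| \, .
\]
For small $r$ this implies $|a\cdot\Delta x|\leq|\Delta x|/4$.  Hence
$|\Delta z|/2\leq|\Delta y|+(|\Delta y|+|\Delta z|)/4$, and so
\begin{equation}
|\Delta x|\leq6|\Delta y| \, .
\label{graph}
\end{equation}
Now slide along the segment to $\eta=\xi-(\xi_{3}/a_{3})a$.  Since
$|\xi_{3}/a_{3}|\leq2\sigma\leq1/24$, this covector belongs to
$\partial u(x)$.  It has $\eta_{3}=0$ and $\sigma\leq|\eta|\leq3\sigma$.  From
(\ref{monotone}) and (\ref{graph}) we get
$\Delta\eta\cdot\Delta y\geq-36K|\Delta y|^{2}$.  The map $\Phi=\eta+73Ky$
from $Z_{3}$ to the plane therefore satisfies $|\Phi|\leq Cr$ and
\begin{equation}
|\Delta\Phi|^{2}\geq|\Delta\eta|^{2}+73K^{2}|\Delta y|^{2}
\geq|\Delta\eta|^{2}+|\Delta x|^{2} \, .
\label{expanding}
\end{equation}

For $k\geq0$ put $\rho_{k}=2^{-k}r$ and
$E_{k}=\{x\in Z_{3}:\rho_{k}/2<\sigma\leq\rho_{k}\}$.  Choose in $E_{k}$ a
maximal set of points with mutual distances greater than $\rho_{k}$, and let
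$n_{k}$ be their number.  The pieces are the intersections of $E_{k}$ with the
closed balls of radius $\rho_{Q}=\rho_{k}$ about these points.  They have
$|I_{Q}|\leq C\rho_{k}^{2}$ by (\ref{support}).  By (\ref{expanding}), the
images under $\Phi$ of two chosen points of $E_{k}$ are more than $\rho_{k}$
apart.  The images of points of $E_{k}$ and $E_{k'}$ with $k'\geq k+4$ are
separated by at least
\[
|\Delta\eta|\geq\rho_{k}/2-3\rho_{k}/16>\rho_{k}/4 \, .
\]
So for each residue of $k$ modulo $4$, the discs of radius $\rho_{k}/8$ about
the images of the chosen points are disjoint.  They lie in a disc of radius
$Cr$, whence $\sum_{k}n_{k}\rho_{k}^{2}\leq Cr^{2}\leq Cr\eps$.  This proves
(\ref{packing}).

At the critical points of $Z_{3}$ we have $\eta=0$, so that (\ref{support})
and (\ref{graph}) give $|\Delta u|\leq18K|\Delta y|^{2}$.  On these points $u$
is thus a function of $y$, and it extends with the same bound to a compact set
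$Y$ in the plane.  Covering by small squares shows that null subsets of $Y$
have null image.  If $y$ is a density point of $Y$ and $m$ is a positive
integer, then any $y'\in Y$ close enough to $y$ can be reached from $y$ in $m$
steps within $Y$, each of length at most $3|y'-y|/m$.  This improves the bound
on $|\Delta u|$ by a factor $9/m$.  The same covering then shows that the
image of the density points has measure at most $C/m$.  Since $m$ is
arbitrary, the covering property is proved.

Critical points are sharp, so it follows that \emph{almost every time is
regular}.  For distance functions in three dimensions this statement is due to
Ferry and Fu \cite{ferry,fu} (see also \cite{ratzaj}).  The reduction to two
dimensions follows their idea, and the last step is a borderline case of
Sard's theorem, as in \cite{bates}.  Covering numbers of the nearly critical
set of a distance function were studied in \cite{merigot}.

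To evaluate $\chi$ we smooth the horizon.  Fix a compact interval $I$ of
times, and work on a relatively compact open subset of $\Hor$ that contains
all points whose time is within $1$ of $I$.  Choose any smooth Riemannian
metric on the manifold $\Hor$, and let $w_{n}$ be the mollification of $u$
over its geodesic balls of radius $1/n$ \cite{grewu}.  In a chart, $w_{n}$ is
an average of functions $u\circ\Psi$, where the diffeomorphisms $\Psi$ tend
uniformly to the identity in $C^{2}$.  Consequently:
\begin{itemize}
\item[(i)] $w_{n}$ is smooth and tends uniformly to $u$;
\item[(ii)] in a given standard chart, the Hessian of $w_{n}$ is at least
$-2K$ on $|x|\leq r_{0}/2$ for large $n$;
\item[(iii)] if $n_{j}\to\infty$ and $x_{j}\to x$, every limit point of
$dw_{n_{j}}(x_{j})$ lies in $\partial u(x)$.
\end{itemize}
Property (ii) follows by composing the support functions with $\Psi$, and
(iii) follows from the convexity and upper semicontinuity of $\partial u$.

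If $t\in I$ is regular, a partition of unity gives a smooth vector field $V$
near $\mathscr{S}_{t}$ with $\xi(V)\geq1$ for all $\xi\in\partial u$.  By
(iii), $dw_{n}(V)\geq1/2$ on a fixed neighbourhood of $\mathscr{S}_{t}$ for
large $n$.  Both $u$ and $w_{n}$ then increase strictly along the flow of $V$,
and the flow lines define a homeomorphism from $\mathscr{S}_{t}$ to the smooth
closed surface $\{w_{n}=t\}$.  (This is the argument of \cite{groshi}.)  Hence
$\chi(t)=\chi(\mathscr{S}_{t})$ is defined for almost every $t$, and the same
flow shows that it is locally constant on the regular times.  For an empty
cross section $\chi=0$.

We now write $\chi(t)$ as the integral of a closed two-form, following Chern
\cite{chern}.  Let $P$ be the bundle over $\mathcal{M}$ of non-zero covectors
$\xi$ of the slices.  To each point of $P$ attach the plane
$\ker\xi\subset TM_{t}$, oriented so that the normal $h^{ij}\xi_{j}$ followed
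by the plane is positive.  With $(e_{2},e_{3})$ a local oriented orthonormal
frame of these planes, put
\begin{equation}
\mathcal{F}=d\left[g(e_{2},\nabla e_{3})\right] .
\end{equation}
This is the curvature of an $SO(2)$ connection, so it is closed and
independent of the frame.  It is invariant under positive rescalings of $\xi$,
and on each sphere of directions it is the solid-angle form.  Its pullback to
a smooth surface in $M_{t}$ by the conormal is
$\frac{1}{2}\mathcal{R}\boldsymbol{\tilde{\epsilon}}$, with $\mathcal{R}$ the
Ricci scalar of the surface.  It involves at most two derivatives of the
metric, so in a standard chart its components with respect to $t$, $x$ and
$\nu=\xi/|\xi|$ are bounded by $C$.

Let $0<\tau\leq1$, and put $r=c_{1}\tau$ and $\eps=\sqrt{r}$, where
$c_{1}\leq1/8$ is a numerical constant small enough for all our estimates.
Let $\beta=\beta_{0}(\|\xi\|/\eps)$, where $\beta_{0}$ is a fixed smooth
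non-decreasing function equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$.
We pull forms back to $\Hor$ by the map $x\mapsto(w_{n}(x),x,dw_{n}(x))$,
which does not depend on the chart, and define
\begin{equation}
X_{n}(t)=\frac{1}{2\pi}\int_{w_{n}=t}\beta\mathcal{F} \, .
\end{equation}
The form $\beta\mathcal{F}$ vanishes near the critical points of $w_{n}$.
Stokes' theorem and the GB theorem give, respectively,
\begin{align}
X_{n}(t_{2})-X_{n}(t_{1})
&=\frac{1}{2\pi}\int_{t_{1}<w_{n}\leq t_{2}}d\beta\wedge\mathcal{F} \, ,
\label{stokes}\\
\chi(t)-X_{n}(t)&=\frac{1}{2\pi}\int_{w_{n}=t}(1-\beta)\mathcal{F} \, .
\label{rest}
\end{align}
The first holds for all $t_{1}<t_{2}$ in $I$, and the second for each regular
$t\in I$ once $n$ is large.

Both integrands are supported where $\|dw_{n}\|\leq\eps$.  By (iii), for large
$n$ this support lies in any given neighbourhood of the compact set
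\[
\mathcal{Z}=\{p\in\Hor:\;u(p)\in I
\mbox{ and }\|\xi\|\leq\eps\mbox{ for some }\xi\in\partial u(p)\} \, .
\]
All points of $\mathcal{Z}$ are sharp.  Choose a maximal set of points
$p_{i}\in\mathcal{Z}$ with mutual distances at least $r/2$ in the metric
$h_{ij}(u(x),x)dx^{i}dx^{j}$ on $\Hor$; this set is finite.  The balls
$B^{i}=B_{r}$ of their standard charts cover $\mathcal{Z}$, and the concentric
balls of radius $r/5$ are disjoint.  On $B^{i}$ the values of $u$, and of
$w_{n}$ for large $n$, lie in $U_{i}=[t(p_{i})-4r,t(p_{i})+4r]$.

Let $\phi\geq0$ be a $C^{1}$ function supported in $I$, and define
\begin{equation}
\phi^{*}(t)=\sup_{|s-t|<\tau}\left[\phi(s)+\tau|\phi'(s)|\right] ,\qquad
\phi_{i}=\sup_{s\in U_{i}}\left[\phi(s)+\tau|\phi'(s)|\right] .
\label{star}
\end{equation}
Since $7r<\tau$, we have $\phi_{i}\leq\phi^{*}(u)$ on $B^{i}$.  Applying
(\ref{cost}) to the disjoint balls and using (\ref{coarea}), we obtain
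\begin{equation}
\sum_{i}\phi_{i}\leq\frac{C}{r^{2}}\int\phi^{*}dA \, .
\label{count}
\end{equation}

Let us estimate (\ref{stokes}) on one of the balls $B^{i}$.  The integrand
vanishes outside $D=\{x\in B^{i}:|dw_{n}|\leq3\eps\}$.  Let
$\lambda_{1},\lambda_{2},\lambda_{3}\geq-2K$ be the eigenvalues of the Hessian
of $w_{n}$, and put $\Pi=\prod_{j}(1+\eps|\lambda_{j}|)$.  Since
$2K\eps\leq1/2$, the map $x\mapsto x+\eps\,dw_{n}$ is the gradient of a
strictly convex function and is injective on $B^{i}$.  Its Jacobian
$\prod_{j}(1+\eps\lambda_{j})$ is at least $\Pi/27$, and it sends $D$ into a
ball of radius $4\eps^{2}$.  Hence
\begin{equation}
\int_{D}\Pi\,d^{3}x\leq C\eps^{6} \, .
\label{hessian}
\end{equation}

On the support of $d\beta$ the length $|\xi|$ is comparable to $\eps$.  The
three-form $d\beta\wedge\mathcal{F}$ therefore has bounded components in the
basis $dt$, $dx^{i}$, $d\xi_{i}/\eps$.  A $j\times j$ minor of the Hessian is
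at most $\eps^{-j}\Pi$ in absolute value, so the terms with at most two
factors $d\xi$ pull back to $O(\eps^{-4}\Pi)\,d^{3}x$.  The term with three
factors pulls back to
$\zeta\eps^{-3}\lambda_{1}\lambda_{2}\lambda_{3}\,d^{3}x$ with
$0\leq\zeta\leq C$.  The sign of $\zeta$ holds because $\beta$ increases
outwards and $\mathcal{F}$ is the solid-angle form on the fibres.  If the
product of the eigenvalues is negative then one of them lies in $[-2K,0)$, so
that
\[
-2K\eps^{-2}\Pi\leq\lambda_{1}\lambda_{2}\lambda_{3}\leq\eps^{-3}\Pi \, .
\]
By (\ref{hessian}), the positive part of $d\beta\wedge\mathcal{F}$ has
integral at most $C$ over $B^{i}$, and the negative part has integral at most
$C\eps$.  This is the origin of the asymmetry in (\ref{main}).  It follows
from (\ref{stokes}) that for large $n$ the total variation of $X_{n}$ on $I$
is bounded independently of $n$, and that
\begin{equation}
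-C\eps\sum_{i}\phi_{i}\leq-\int\phi'X_{n}\,dt\leq C\sum_{i}\phi_{i} \, .
\label{coarse}
\end{equation}

To estimate (\ref{rest}) we use a tube-volume argument of the kind familiar
for curvature measures \cite{federer,cclt}.  Let $Q$ be one of the pieces of
$B^{i}$, and write $\rho=\rho_{Q}$.  Let $T_{Q}$ be the part of $\{w_{n}=t\}$
that lies in the ball of $Q$ enlarged to radius $2\rho$, and on which
$|dw_{n}|\geq\rho/4$.  By (ii), its Euclidean principal curvatures
$k_{1},k_{2}$ are at least $-8K/\rho$, and for $x,x'\in T_{Q}$
\[
\nu(x)\cdot(x'-x)\leq4K|x'-x|^{2}/\rho \, .
\]
The map $(x,s)\mapsto x+s\nu(x)$ is injective for
$\rho/(32K)<s<\rho/(16K)$.  Indeed, $x+s\nu=x'+s'\nu'$ implies
\[
|x'-x|^{2}=s\nu\cdot(x'-x)+s'\nu'\cdot(x-x')\leq\tfrac{1}{2}|x'-x|^{2} \, .
\]
Its Jacobian is $(1+sk_{1})(1+sk_{2})\geq c\rho^{2}(1+|k_{1}|)(1+|k_{2}|)$,
and its image has volume at most $C\rho^{3}$.  Evaluating $\mathcal{F}$ on the
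principal directions, we conclude that
\begin{equation}
\int_{T_{Q}}|\mathcal{F}|\leq C\int_{T_{Q}}(1+|k_{1}|)(1+|k_{2}|)\leq C \, ,
\label{tube}
\end{equation}
where the second integral is taken with the Euclidean area.

Now fix a regular $t\in I$.  Each point of $\mathcal{Z}\cap\mathscr{S}_{t}$
lies in some $B^{i}$ and has $0<\sigma\leq3\eps$ there, so it belongs to a
piece $Q$ with $t\in I_{Q}$.  By (iii) it has a neighbourhood, inside the
enlarged ball of $Q$, on which $|dw_{n}|\geq\rho_{Q}/4$ for all large $n$.
Finitely many of these neighbourhoods cover $\mathcal{Z}\cap\mathscr{S}_{t}$,
and for large $n$ they cover the support of the integrand in (\ref{rest}).
Thus (\ref{tube}) gives
\begin{equation}
\limsup_{n\to\infty}|\chi(t)-X_{n}(t)|\leq CW(t) \, ,
\label{pointwise}
\end{equation}
where $W(t)$ is the number of pieces, from all the balls, with $t\in I_{Q}$.
By (\ref{packing}) the function $W$ is integrable.  The $X_{n}$ are therefore
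bounded at some regular time, and hence uniformly on $I$ because their
variations are bounded.  So $\chi$ is integrable on $I$, and Fatou's lemma
applies to (\ref{pointwise}).  Since $I_{Q}\subset U_{i}$ for the pieces of
$B^{i}$, we find
\begin{equation}
\limsup_{n\to\infty}\int|\phi'|\,|\chi-X_{n}|\,dt
\leq C\sum_{i}\frac{\phi_{i}}{\tau}\,r\eps
\leq C\eps\sum_{i}\phi_{i} \, .
\label{fine}
\end{equation}

We combine (\ref{count}), (\ref{coarse}) and (\ref{fine}), substitute
$r=c_{1}\tau$ and $\eps=\sqrt{r}$, and restore $L$.  The result is the
following quantitative area theorem.  \emph{There is a universal constant
$C_{1}$ such that, for every horizon satisfying} (a)--(c), \emph{every
$0<\tau\leq L$ and every $C^{1}$ function $\phi\geq0$ of compact support,}
\begin{equation}
-\frac{C_{1}}{\tau^{3/2}L^{1/2}}\int\phi^{*}dA
\;\leq\;-\int\phi'(t)\chi(t)\,dt\;\leq\;
\frac{C_{1}}{\tau^{2}}\int\phi^{*}dA \, ,
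\label{theorem}
\end{equation}
\emph{with $\phi^{*}$ defined by} (\ref{star}).

Two choices of $\phi$ now give two forms of the second law.  Put
$C_{0}=6C_{1}$, and define
\begin{equation}
\tau_{\alpha}=
\begin{cases}
\left[(8\pi C_{0}\alpha)^{2}/L\right]^{1/3} & \mbox{if }\alpha>0 \, ,\\[2pt]
\left(8\pi C_{0}|\alpha|\right)^{1/2} & \mbox{if }\alpha<0 \, .
\end{cases}
\label{taualpha}
\end{equation}
For either sign, $\tau_{\alpha}\leq L$ if and only if
\begin{equation}
|\alpha|\leq\frac{L^{2}}{8\pi C_{0}} \, .
\label{threshold}
\end{equation}

Suppose first that $\chi=\chi_{1}$ almost everywhere on
$[t_{1},t_{1}+3\tau]$, and that $\chi=\chi_{2}$ almost everywhere on a later
interval $[t_{2}-3\tau,t_{2}]$.  Let $\phi$ rise from $0$ to $1$ on the middle
third of the first interval and return to $0$ on the middle third of the
second, with $|\phi'|\leq2/\tau$.  Then $\phi^{*}\leq3$, and $\phi^{*}$
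vanishes outside $(t_{1},t_{2})$.  Therefore (\ref{theorem}) gives
\begin{equation}
A(t_{2})-A(t_{1})\geq\frac{1}{C_{0}}
\max\left\{\tau^{3/2}L^{1/2}(\chi_{1}-\chi_{2}),\;
\tau^{2}(\chi_{2}-\chi_{1})\right\} .
\label{finite}
\end{equation}
\emph{If $\tau_{\alpha}\leq\tau\leq L$, the entropy} (\ref{entropy}) \emph{is
at least as large at $t_{2}$ as at $t_{1}$, whatever happens to the topology
in between.}  For a process that begins and ends in equilibrium we may take
$\tau=L$.  Each unit change of $\chi$ then costs an area of at least
$L^{2}/C_{0}$, and (\ref{threshold}) guarantees the second law.

For the second choice, define the time average by
\begin{equation}
\bar{\chi}(t)=\int f_{\tau}(t-s)\chi(s)\,ds \, ,\qquad
f_{\tau}(s)=\frac{1}{\pi\tau\cosh(s/\tau)} \, ,
\end{equation}
and likewise for $A$ and $\mathcal{S}$.  We assume that the averages of $A$
and $\chi$ converge absolutely, as they do if both are bounded at early and
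late times.  Since $\tau|f_{\tau}'|\leq f_{\tau}$, we have
$f_{\tau}^{*}\leq2ef_{\tau}$.  Take $\phi(s)$ to be $f_{\tau}(t-s)$ times a
cutoff that varies so slowly that $\phi^{*}(s)\leq6f_{\tau}(t-s)$.  Removing
the cutoff in (\ref{theorem}) proves (\ref{main}).  Consequently \emph{the
averaged entropy never decreases, provided that
$\tau_{\alpha}\leq\tau\leq L$}:
\begin{equation}
\frac{d\bar{\mathcal{S}}}{dt}\geq\frac{1}{4G}
\left[1-\left(\frac{\tau_{\alpha}}{\tau}\right)^{q}\right]
\frac{d\bar{A}}{dt}\geq0 \, ,
\label{secondlaw}
\end{equation}
where $q=3/2$ for $\alpha>0$ and $q=2$ for $\alpha<0$.  For positive $\alpha$
the ratio $\tau_{\alpha}/\sqrt{\alpha}$ is of order $(\sqrt{\alpha}/L)^{1/3}$.
When $\alpha\ll L^{2}$, the instantaneous decreases of \cite{jacmye,sarwal}
thus disappear on averaging over a time much shorter than the length
$\sqrt{\alpha}$ introduced by the GB term itself.

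Neither time scale in (\ref{taualpha}) can be improved, except for the
constant.  For $\alpha<0$, consider the ingoing Vaidya solution whose mass
rises smoothly from $0$ to $m$ as the advanced time $v$ goes from $0$ to $m$.
Let $t$ be $v$ minus the area radius, shifted so that the event horizon forms
at $t=0$.  The horizon begins as a light cone in the flat region.  Its vertex
is the only sharp point, and (a)--(c) hold with $L$ a fixed multiple of $m$.
At $t=0$ the Euler characteristic jumps from $0$ to $2$, and $A\leq Ct^{2}$
for all $t$.  Hence at $t=0$
\begin{equation}
\frac{d\bar{\chi}}{dt}=\frac{2}{\pi\tau} \, ,\qquad
\frac{d\bar{A}}{dt}\leq\frac{\bar{A}}{\tau}\leq C\tau \, .
\end{equation}
This attains the upper bound in (\ref{main}) up to a constant, and
$\bar{\mathcal{S}}$ decreases if $\tau<c|\alpha|^{1/2}$.  The final entropy is
$4\pi(m^{2}+\alpha)/G$, so a restriction of the form (\ref{threshold}) is also
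necessary.

For $\alpha>0$ we use a horizon on which many components merge at once.  Take
de Sitter space of unit radius, $ds^{2}=-dt^{2}+e^{2t}|dx|^{2}$, with each
$x^{i}$ of period $4$.  Let $\varrho$ be the coordinate distance from the
$x^{3}$ axis, and put $b=2/n$ for an integer $n\geq4$.  Let $\Sigma$ be the
union of the $n$ perforated plates $\varrho\geq1$, $x^{3}\in2b\mathbb{Z}$, and
define $\Hor$ by
\begin{equation}
e^{-2t}=\mathrm{dist}(x,\Sigma)^{2}=\max(1-\varrho,0)^{2}+z^{2} \, ,
\end{equation}
where $z\in[0,b]$ is the distance from $x^{3}$ to $2b\mathbb{Z}$.  Since
$-e^{-t}$ is conformal time, this graph is achronal, and it is ruled by the
future-complete null geodesics that follow shortest paths to $\Sigma$.  It is
a future horizon in a vacuum spacetime, and (a)--(c) hold with $L=1/4$ for
every $n$.

Put $\delta=\frac{1}{2}\ln(1+b^{2})$ and $t_{*}=\ln(1/b)$.  The cross section
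is empty for $t<-\delta$.  It consists of $n$ spheres for $-\delta<t<0$, of
one torus for $0<t<t_{*}$, and of $n$ surfaces of genus two for $t>t_{*}$.
For $t\leq1/2$ it is the surface of revolution
$\varrho=1-(e^{-2t}-z^{2})^{1/2}$, which has bounded slope and
$\varrho\leq2|t|+b^{2}$, so that $A\leq C(|t|+\delta)$.  At all times
$A\leq Cne^{2t}$.  Given a small $\tau$, choose $n$ so that
$\tau\leq\delta\leq2\tau$; then $n$ is comparable to $\tau^{-1/2}$.  At $t=0$
we find
\begin{equation}
\frac{d\bar{\chi}}{dt}
=2n\left[f_{\tau}(\delta)-f_{\tau}(0)-f_{\tau}(t_{*})\right]
\leq-\frac{c}{\tau^{3/2}} \, ,\qquad
\frac{d\bar{A}}{dt}\leq\frac{\bar{A}}{\tau}\leq C \, .
\end{equation}
This attains the lower bound in (\ref{main}) up to a constant, and for small
$\tau/L$ the averaged entropy decreases if $\tau<c(\alpha^{2}/L)^{1/3}$.  The
horizon here is cosmological.  It proves optimality within the class (a)--(c),
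and does not exclude a shorter time scale for a single binary merger.

Finally, let us return to the merger considered in \cite{liko}.  Two
Schwarzschild black holes of masses $m_{1}$ and $m_{2}$ form one of mass
$m_{1}+m_{2}-\gamma$, where $\gamma$ is the mass radiated.  As in that paper,
we suppose that $\chi=4$ at early times and $\chi=2$ at late times, and that
the area tends to the corresponding Schwarzschild values.  The entropy then
decreases precisely when $\alpha$ exceeds the increase in area divided by
$16\pi$.  If (a)--(c) hold, then (\ref{finite}) with $\tau=L$ bounds this
critical value from below:
\begin{equation}
2m_{1}m_{2}-\gamma\left[2(m_{1}+m_{2})-\gamma\right]
\geq\frac{L^{2}}{8\pi C_{0}} \, .
\end{equation}
No knowledge of $\gamma$ is needed, and (\ref{finite}) gives the same bound on
the critical value for any number of holes, with any spins, charges or
surrounding matter.  A net violation of the second law is therefore possible
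only if, in every slicing with these initial and final states, (c) fails at a
length of order $|\alpha|^{1/2}$.

In summary, we have bounded the change of the Euler characteristic of a
four-dimensional horizon by its growth in area.  Under the condition
(\ref{threshold}), the GB entropy does not decrease between periods of
constant topology of duration at least $3\tau_{\alpha}$, and its average over
the time $\tau_{\alpha}$ is non-decreasing at all times.  This proves the
expectation of \cite{chapar}, with (c) and (\ref{threshold}) as the criterion
for validity of the effective theory, and extends it from the end states to
the whole process.

We have not tried to optimize $C_{0}$, and its best value would be worth
knowing.  Nor have we related $L$ to the masses: one expects $L$ to be
comparable to the smaller mass for an ordinary vacuum binary, but a proof
would require control of the field equations through the merger.  An extension
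to more dimensions would need a new ingredient, because a distance function on
$\mathbb{R}^{4}$ can have a whole interval of critical values \cite{ferry}.

\end{document}
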